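\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harish-Chandra modules over Witt superalgebras]{A short proof of the classification of simple Harish-Chandra modules over Witt superalgebras}
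\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_{m,n}$ be the Lie superalgebra of vector fields on the supertorus of dimension $m|n$. Xue and L\"u proved that a simple weight $W_{m,n}$ module with finite-dimensional weight spaces is a quotient of a tensor module or is of highest weight type. We give a short, self-contained proof, based on restricting the module to the vector fields that vanish to high order at one point. The proof uses no $A$-cover and no earlier classification theorem for a Witt or Virasoro algebra. It contains new proofs of the theorems of Mathieu for $W_{1,0}$ and of Billig and Futorny for $W_{m,0}$.
\end{abstract}

\maketitle

\noindent{\em Keywords:} Witt superalgebra, Harish-Chandra module, cuspidal module, tensor module

\smallskip
\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66, 17B68

\section{Introduction}

The ground field is $\bC$, and we write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. Modules and submodules over a Lie superalgebra $\mathfrak a$ are understood to be $\Z_2$-graded, and $U(\mathfrak a)$ is its enveloping algebra.

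Put $A_{m,n}=\bC[t_1^{\pm1},\dots,t_m^{\pm1}]\otimes\Lambda(\xi_1,\dots,\xi_n)$, with the $t_i$ even and the $\xi_j$ odd. Its superderivations form the Witt superalgebra $W_{m,n}$. A {\it weight module} is one on which the operators $d_i=t_i\frac{\partial}{\partial t_i}$, $1\le i\le m$, are simultaneously diagonalizable. It is a {\it Harish-Chandra module} if its weight spaces are finite-dimensional, and {\it cuspidal} if their dimensions are bounded.

The simple Harish-Chandra modules were found in stages. Mathieu \cite{Ma1} treated the Virasoro algebra, and with it $W_{1,0}$; see also Martin and Piard \cite{MP}. Higher rank Virasoro algebras were handled by Su \cite{Su} and by L\"u and Zhao \cite{LZ}. From this work Mazorchuk and Zhao \cite{MZ} obtained the supports of simple Harish-Chandra $W_{m,0}$ modules. Billig and Futorny \cite{BF} then classified these modules, confirming a conjecture of Eswara Rao \cite{E}. The theorem for $W_{m,n}$ is due to Xue and L\"u \cite{XL} and, independently, to Billig, Futorny, Iohara and Kashuba \cite{BFIK}: a simple Harish-Chandra module is a quotient of a tensor module, or is of highest weight type with such a quotient as its top layer.

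Both proofs for $W_{m,n}$ rest on the earlier stages. For cuspidal modules they follow \cite{BF}. Mathieu's theorem and a quartic identity in $U(W_{1,0})$ provide quadratic annihilators. These show that a certain $A_{m,n}$-cover is cuspidal, and it remains to classify the modules with a compatible action of $A_{m,n}$. For the other modules both proofs follow \cite{MZ}, which depends on \cite{LZ}.

The proof given here needs none of these results. For a cuspidal module $M$ it has two main steps. The Casimir element of $\fsl_2$ shows that $M$ becomes reducible over the vector fields vanishing to high order at a point. A leading term argument shows that every nonzero submodule of this restriction has finite codimension. Frobenius reciprocity then leads to a tensor module. For a module that is not cuspidal, a comparison with its dual and one separating hyperplane produce the top layer.

Several tools come from elsewhere, although we prove what we use. The compactness argument in Lemma \ref{cofinite} is borrowed from the work of Bieri and Strebel \cite{BS} on metabelian groups. The description of tensor modules by coinduction is classical; see \cite{MMZ} for a recent use of coinduction for superconformal algebras. The bracket trick in Lemma \ref{bracket} and the Euler field in Lemma \ref{frobenius} appear in \cite[Lemma 3.7]{XL}. For $W_{1,0}$, subalgebras of finite codimension such as those in Lemma \ref{ideal} are described in \cite{PS}. Lemma \ref{cone}(1) is a form of the generalized highest weight argument of \cite{LZ,MZ}, and the use of a cone of nilpotent directions is in the spirit of Fernando \cite{F}.

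Section 2 fixes notation and defines the modules that occur. Section 3 deals with cuspidal modules, simultaneously for the Witt superalgebra and the extended Witt superalgebra; its outcome is Theorem \ref{cuspidal}. Section 4 deals with the remaining modules and ends with the classification, Theorem \ref{main}.

\section{Preliminaries}

Besides the PBW theorem, we use three textbook facts.
\begin{itemize}
\item[(F1)] The weights of a simple weight $\fsl_2$ module form an unbroken string. If the string is finite, it is symmetric about $0$.
\item[(F2)] Let $S$ be a simple module of countable dimension over an associative $\bC$-algebra. If $v_1,\dots,v_q\in S$ are linearly independent and $w_1,\dots,w_q\in S$, then some element of the algebra sends each $v_j$ to $w_j$ (Schur's lemma and Jacobson's density theorem).
\item[(F3)] If a convex subset of $\R^r$ does not contain $0$, then some nonzero linear form is nonnegative on it.
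\end{itemize}

Fix $m\in\N$ and $n\in\Z_+$, and put $W=W_{m,n}$. The $d_i$ define a grading $W=\bigoplus_{\alpha\in\Z^m}W_\alpha$, and we write $W_S=\bigoplus_{\alpha\in S}W_\alpha$ for $S\subseteq\Z^m$. Let $e_1,\dots,e_m$ be the unit vectors, and let $G=\Z e_1+\dots+\Z e_{m-1}$. In order to treat $W$ and the extended Witt superalgebra $W_G$ together, we take $r\in\{m,m-1\}$ and set
\[
A=A_{r,n},\qquad \g=\bigoplus_{i=1}^m Ad_i\oplus\bigoplus_{j=1}^nA\frac{\partial}{\partial\xi_j}.
\]
Thus $\g=W$ if $r=m$. If $r=m-1$, then $\g=W_G$ and $d_m$ is central. In both cases $\g$ is graded by $\Z^r\subseteq\Z^m$, and $\g_\alpha=t^\alpha\g_0$ is finite-dimensional.

\begin{lemma}\label{bracket}
Let $1\le i\le r$, and let $\theta_i$ be the $A$-linear bijection of $\g$ that doubles the coefficient of $d_i$. For $h\in A_{r,0}$ and $x\in\g$,
\begin{equation}\label{identity}
[hd_i,x]-[t_ihd_i,t_i^{-1}x]=h\,\theta_i(x).
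\end{equation}
In particular, if $r\ge1$, then for all $\alpha,\beta\in\Z^r$,
\begin{equation}\label{generate}
\g_{\alpha+\beta}=[\g_\alpha,\g_\beta]+[\g_{\alpha+e_1},\g_{\beta-e_1}].
\end{equation}
\end{lemma}

\begin{proof}
Expanding both brackets by the rule $[hd_i,x]=h[d_i,x]-x(h)d_i$ leaves $h(x+t_i^{-1}x(t_i)d_i)=h\theta_i(x)$. For \eqref{generate}, take $i=1$, $h=t^\alpha$ and $x\in\g_\beta$.
\end{proof}

Let $M$ be a simple Harish-Chandra $\g$ module. Its weights lie in one coset $\lambda+\Z^r$ with $\lambda\in\bC^m$. We choose $\lambda$, denote the weight space of weight $\lambda+\alpha$ by $M[\alpha]$, and say that its vectors have {\it degree} $\alpha$. Put $M[S]=\bigoplus_{\alpha\in S}M[\alpha]$. The restricted dual $M^\vee=\bigoplus_\alpha M[\alpha]^*$ is again a simple Harish-Chandra module, and $M^{\vee\vee}\cong M$. We call $M$ {\it trivial} if $\g M=0$. Note that
\begin{equation}\label{far}
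\text{if $r\ge1$ and $M$ is nontrivial, then $\{\alpha_1\mid M[\alpha]\ne0\}$ is infinite.}
\end{equation}
Indeed, otherwise $\g_\beta M=0$ whenever $|\beta_1|$ is large, and \eqref{generate} gives $\g M=0$.

We next recall the tensor modules, which originate in the work of Shen \cite{Sh} and Larsson \cite{La}. Put
\[
(\partial_1,\dots,\partial_{r+n})=\Big(d_1,\dots,d_r,\frac{\partial}{\partial\xi_1},\dots,\frac{\partial}{\partial\xi_n}\Big),
\]
and let $|a|$ be the parity of $\partial_a$. Let $V$ be a module over $\gl(r,n)$, whose matrix units we denote by $E_{ab}$. For $\lambda\in\bC^m$, set $c_b=\lambda_b$ if $b\le r$ and $c_b=0$ if $b>r$. The {\it tensor module} $\Gamma(\lambda,V)$ is the space $A\otimes V$ on which $f\partial_b$, for homogeneous $f\in A$, acts as
\begin{equation}\label{tensor}
f(\partial_b+c_b)\otimes1+\sum_{a=1}^{r+n}(-1)^{|a|(|f|+1)}\partial_a(f)\otimes E_{ab}.
\end{equation}
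If $r=m-1$, then $fd_m$ acts as $\lambda_mf\otimes1$. Here $(S\otimes T)(g\otimes v)=(-1)^{|T||g|}Sg\otimes Tv$. These are the modules $\Gamma(\lambda,V)$ of \cite[Sections 3 and 4]{XL}.

\begin{lemma}\label{dual}
If $V$ is finite-dimensional and simple, then $\Gamma(\lambda,V)^\vee\cong\Gamma(-\lambda,V')$ for a finite-dimensional simple $\gl(r,n)$ module $V'$.
\end{lemma}

\begin{proof}
Let $\int f$ be the coefficient of $t^0\xi_1\cdots\xi_n$ in $f\in A$, so that $\int\partial_b(f)=0$. The pairing
\[
\langle f\otimes\varphi,\,g\otimes v\rangle=(-1)^{|\varphi||g|}\varphi(v)\textstyle\int fg
\]
identifies $A\otimes V^*$ with $\Gamma(\lambda,V)^\vee$, with parities shifted by $n$. Under this pairing the supertransposes of $f$, $\partial_b$, $E_{ab}$ are $f$, $-\partial_b$, $-E_{ab}$. The negative supertranspose of \eqref{tensor} is therefore
\[
\big(f(\partial_b-c_b)+(-1)^{|b||f|}\partial_b(f)\big)\otimes1+\sum_a(-1)^{|a|(|f|+1)}\partial_a(f)\otimes E_{ab}.
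\]
This is \eqref{tensor} with $-\lambda$ in place of $\lambda$ and $E_{ab}+(-1)^{|a|}\delta_{ab}$ in place of $E_{ab}$. If $r=m-1$, the operator $\lambda_mf\otimes1$ just changes sign. So we may take for $V'$ the twist of $V^*$ by the supertrace, with parities shifted by $n$.
\end{proof}

Finally, let $X$ be a simple weight $W_G$ module. Let $W_{G+\N e_m}$ act on $X$ by zero, and induce from $W_{G+\Z_+e_m}$ to $W$. The induced module has a unique simple quotient $L(G,e_m,X)$. The group ${\rm GL}_m(\Z)$ acts on $W$ through monomial changes of the variables $t_i$, and $M^B$ denotes the twist of a $W$ module $M$ by $B\in{\rm GL}_m(\Z)$. The modules $L(G,e_m,X)^B$ with $X$ cuspidal are said to be of {\it highest weight type}.

\section{Cuspidal modules}

Let $\fm$ be the ideal of $A$ generated by
\[
(y_1,\dots,y_{r+n})=(t_1-1,\dots,t_r-1,\xi_1,\dots,\xi_n).
\]
For $k\in\N$, the subalgebra $\fn_k=\fm^k\g$ consists of the vector fields that vanish to order at least $k$ at the point $t=1$, $\xi=0$. We aim to show that $M/\fn_kM$ is nonzero and finite-dimensional for some $k$.

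In Lemmas \ref{casimir}--\ref{ideal} we assume $r\ge1$. Put $L_j=t_1^jd_1$, so that $[L_i,L_j]=(j-i)L_{i+j}$, and let
\[
\Omega=L_{-1}L_1-L_0^2-L_0
\]
be the Casimir element of $\Span\{L_{-1},L_0,L_1\}\cong\fsl_2$. The first lemma is a standard consequence of bounded multiplicities; compare \cite[Lemma 3.3]{Ma2}.

\begin{lemma}\label{casimir}
If $M$ is a simple cuspidal $\g$ module, then $P(\Omega)M=0$ for some monic polynomial $P$.
\end{lemma}

\begin{proof}
Suppose that $\dim M[\alpha]\le c$ for all $\alpha$. Since $\Omega$ preserves each $M[\alpha]$, it suffices to show that it has finitely many eigenvalues on $M$. Its generalized eigenspaces are stable under the commuting subalgebras $\fs_i=\Span\{t_i^{-1}d_i,d_i,t_id_i\}\cong\fsl_2$, $1\le i\le r$.

Choose $\lambda$ with $0\le{\rm Re}\,\lambda_i<1$ for $i\le r$. Let $v$ be a nonzero weight vector, and apply (F1) to a simple quotient of $U(\fs_i)v$. The $d_i$-eigenvalues of this quotient contain a half-line, or else they contain $0$ or $\frac12$, which then equals $\lambda_i$. So for every large $k$, the space $U(\fs_i)v$ contains a nonzero weight vector whose degree has $i$th coordinate in $\{-k,0,k\}$. The other coordinates are those of $v$.

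Now take weight vectors in $q$ different generalized eigenspaces, and move them in this way for $i=1,\dots,r$ in turn. We obtain $k_1,\dots,k_r$ such that each of the $q$ spaces contains a nonzero vector with degree in $\prod_i\{-k_i,0,k_i\}$. Hence $q\le3^rc$.
\end{proof}

In the next proof we let distributional vector fields supported at $t=1$ act on $M$. Each of them commutes with $\fn_k$ for large $k$, and Lemma \ref{casimir} forces a relation among them.

\begin{lemma}\label{reducible}
A nontrivial simple cuspidal $\g$ module $M$ has a nonzero proper $\fn_k$ submodule for some $k$.
\end{lemma}

\begin{proof}
The action of $\g$ extends to $\overline M=\prod_\alpha M[\alpha]$. For $p\in\bC[z]$ consider the operator
\[
\eta_p=\sum_{\alpha\in\Z^r}p(\alpha_1)\,t^\alpha d_1:\ M\longrightarrow\overline M.
\]
For $x\in\g_0$, the element $x_\alpha=t^{-\alpha}x(t^\alpha)\in A$ depends linearly on $\alpha$, and $[t^\beta x,t^\alpha d_1]=t^{\alpha+\beta}(x_\alpha d_1-\beta_1x)$. Hence
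\begin{equation}\label{commutator}
[t^\beta x,\eta_p]=\sum_{\alpha\in\Z^r}p(\alpha_1-\beta_1)\,t^\alpha(x_{\alpha-\beta}d_1-\beta_1x).
\end{equation}
Each summand is a polynomial in $\beta$ of degree at most $\deg p+1$. If $f=\sum a_\beta t^\beta$ vanishes to order $\deg p+2$ at $t=1$, then $\sum a_\beta g(\beta)=(g(d_1,\dots,d_r)f)(1)=0$ for every polynomial $g$ of degree at most $\deg p+1$. Thus $[fx,\eta_p]=0$. A product of more than $n$ odd variables is zero, so we conclude that
\begin{equation}\label{commute}
[\fn_k,\eta_p]=0\qquad\text{for }k\ge\deg p+n+2.
\end{equation}

Let $L_j$ act on $\bC[z]$ by the injective operator $(L_jp)(z)=(z-2j)p(z-j)$, and on $\bC[z]\otimes M$ by $L_j\otimes1+1\otimes L_j$. By \eqref{commutator} we have $[L_j,\eta_p]=\eta_{L_jp}$. So the map
\[
\Theta:\bC[z]\otimes M\longrightarrow\overline M,\qquad p\otimes w\longmapsto\eta_pw,
\]
commutes with every $L_j$.

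Take $P$ from Lemma \ref{casimir}, and let $s\ge1$ be its degree. The operator $L_{-1}L_1=\Omega+L_0^2+L_0$ is invertible on $M[\alpha]$ whenever $|\alpha_1|$ is large. By \eqref{far}, there is therefore a homogeneous vector $v$ in some $M[\alpha]$ with $L_1^sv\ne0$. Put
\[
\omega=P(\Omega)(1\otimes v).
\]
Then $\Theta(\omega)=0$, because $P(\Omega)$ annihilates $\overline M$. On the other hand, the only term of $\Omega$ that raises the degree in the factor $M$ is $L_{-1}\otimes L_1$. So the component of $\omega$ in $\bC[z]\otimes M[\alpha+se_1]$ is $L_{-1}^s1\otimes L_1^sv\ne0$.

Write $\omega=\sum_{j=1}^qp_j\otimes v_j$, where the $p_j$ are nonzero and the $v_j$ are linearly independent and have the parity of $v$. Choose $k$ such that \eqref{commute} holds for all $p_j$, and suppose that $M$ is simple over $\fn_k$. Then the parity component of $M$ containing $v$ is simple over $U(\fn_k)_{\bar0}$. By (F2), some $u\in U(\fn_k)_{\bar0}$ satisfies $uv_1=v$ and $uv_j=0$ for $j>1$. It follows that
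\[
0=u\,\Theta(\omega)=\sum_j\eta_{p_j}uv_j=\eta_{p_1}v.
\]
Hence $L_jv=0$ whenever $p_1(j)\ne0$, and so for all large $|j|$. Since $L_1$ is a multiple of $[L_{-j},L_{j+1}]$, we get $L_1v=0$, contrary to the choice of $v$.
\end{proof}

For a subspace $F\subseteq M$, let $\g F$ be the span of the vectors $xv$ with $x\in\g$ and $v\in F$. We shall work with the condition
\begin{equation}\label{star}
M=\g F\quad\text{for some finite-dimensional subspace }F\subseteq M.
\end{equation}
We may enlarge $F$ so that it is spanned by weight vectors, and then $\dim M[\alpha]\le\dim\g_0\cdot\dim F$. Thus a simple module satisfying \eqref{star} is nontrivial and cuspidal. The converse will come out of Section 4.

\begin{lemma}\label{cofinite}
Let $M$ be a simple Harish-Chandra $\g$ module satisfying \eqref{star}, and let $k\in\N$. Then every nonzero $\fn_k$ submodule $N$ of $M$ has finite codimension.
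\end{lemma}

\begin{proof}
Fix a unit vector $u$ in the Euclidean space $\R^r$, and call $(u,\alpha)$ the height of $M[\alpha]$. The {\it top} of a nonzero vector of $M$ is the sum of its weight components of greatest height. Choose $\gamma\in\Z^r$ with $(u,\gamma)<0$, and for $x\in\g_\beta$ put
\[
\tilde x=(1-t^\gamma)^kx\in\fn_k.
\]
If $w\in N$ has top $v$, then $xv$ is zero or is the top of $\tilde xw\in N$. So the tops of vectors of $N$ span a nonzero $\g$ submodule, which must be $M$. The tops of a given height form a subspace together with $0$. Hence every nonzero weight vector of $M$ is the top of a vector of $N$.

Let $v_1,\dots,v_q$ be a basis of $F$ consisting of weight vectors, and choose $w_j\in N$ with top $v_j$. There is a finite set $S_u\subseteq\Z^r$, on which $(u,\cdot)$ is negative, such that
\[
\tilde xw_j-xv_j\in M[\beta+\deg v_j+S_u]\qquad\text{for all $j$, all $\beta$ and all $x\in\g_\beta$.}
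\]
By \eqref{star} the vectors $xv_j$ span $M$. Therefore
\begin{equation}\label{reduce}
M[\alpha]\subseteq N+M[\alpha+S_u]\qquad\text{for all }\alpha\in\Z^r.
\end{equation}

For $u'$ close to $u$, the form $(u',\cdot)$ is bounded above on $S_u$ by a fixed negative number. The unit sphere is compact. So we can find $\epsilon>0$ and finitely many of the sets $S_u$ such that, for every unit vector $u'$, we have $(u',\cdot)\le-\epsilon$ on one of them. Let $c$ bound the lengths of their elements. Given $\alpha\ne0$, pick the set $S_u$ that serves for $u'=\alpha/\|\alpha\|$. Then
\[
\|\alpha+\sigma\|^2\le\|\alpha\|^2-2\epsilon\|\alpha\|+c^2\qquad\text{for all }\sigma\in S_u,
\]
and the right side is less than $\|\alpha\|^2$ when $\|\alpha\|>c^2/(2\epsilon)$. By \eqref{reduce} and induction on the integer $\|\alpha\|^2$, the space $M/N$ is spanned by the images of the finitely many $M[\alpha]$ with $\|\alpha\|\le c^2/(2\epsilon)$.
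\end{proof}

\begin{lemma}\label{ideal}
Every ideal $\fb$ of finite codimension in $\fn_k$ contains $\fn_l$ for all large $l$.
\end{lemma}

\begin{proof}
Fix $i\le r$, and consider the ideal $J=\{f\in\bC[t_i^{\pm1}]\mid f\g\subseteq\fb\}$ of $\bC[t_i^{\pm1}]$. As $\fb$ has finite codimension, there is a nonzero $h\in(t_i-1)^k\bC[t_i]$ with $hd_i,\,t_ihd_i\in\fb$. Applying \eqref{identity} to $x\in\fn_k$ gives $h\fn_k\subseteq\fb$, so $J\ne0$.

The ideal $J$ is stable under $\partial=(t_i-1)^kd_i\in\fn_k$, since $\partial(f)x=[\partial,fx]-f[\partial,x]$. Thus a generator $f$ of $J$ divides $(t_i-1)^kf'$, and so has no root in $\bC\setminus\{0,1\}$. Hence $J$ contains a power of $t_i-1$. These powers, for $i=1,\dots,r$, generate an ideal of $A$ that contains $\fm^l$ for all large $l$.
\end{proof}

From here to the end of the section we allow $r=0$.

\begin{lemma}\label{frobenius}
Let $M$ be a simple Harish-Chandra $\g$ module with weights in $\lambda+\Z^r$. Suppose that $0<\dim M/\fn_lM<\infty$ for some $l\ge2$. Then $M$ embeds in $\Gamma(\lambda,V)$ for a finite-dimensional simple $\gl(r,n)$ module $V$.
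\end{lemma}

\begin{proof}
Let $\fz=0$ if $r=m$, and $\fz=\bC d_m$ if $r=m-1$. Put
\[
\fp=\fn_1+\fz,\qquad\fq=\fn_2+\fm\fz.
\]
Then $\g=\fp\oplus\Span\{\partial_1,\dots,\partial_{r+n}\}$, and $\fq$ and $\fn_l$ are ideals of $\fp$. Moreover $\fp/\fq\cong\gl(r,n)\oplus\fz$, with $y_a\partial_b$ corresponding to $E_{ab}$. Let $V$ be a simple quotient of the $\fp$ module $M/\fn_lM$, and let $\pi:M\to V$ be the projection.

The Euler field $\varepsilon=\sum_ay_a\partial_a$ acts on $\fn_j/\fn_{j+1}$ by $j-1$ on the classes of the $f\partial_b$, and by $j$ on the classes from $\fm^j\fz$. So its eigenvalues on $\fq/\fn_l$ are positive integers. An eigenvalue of $\varepsilon$ on $V$ with least real part therefore does not occur in the submodule $\fq V$. Hence $\fq V=0$. If $r=m-1$, then $d_m$ acts on $V$ by the scalar $\lambda_m$. Thus $V$ is a simple $\gl(r,n)$ module.

Consider the coinduced module $H=\Hom_{U(\fp)}(U(\g),V)$, with $(x\varphi)(u)=\varphi(ux)$. By the PBW theorem, a vector of $H$ of a given weight is determined by its values on the $2^n$ ordered products of distinct $\frac{\partial}{\partial\xi_j}$. So the weight spaces of $H$ have dimension at most $2^n\dim V$. Every $\fp$ homomorphism $\rho$ from a $\g$ module to $V$ gives a $\g$ homomorphism $\hat\rho$ from that module to $H$, by $\hat\rho(w)(u)=\rho(uw)$.

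By \eqref{tensor}, reduction modulo $\fm$ is a $\fp$ homomorphism $\ev:\Gamma(\lambda,V)\to V$. The map $\widehat{\ev}$ is injective on each weight space $t^\alpha\Lambda(\xi_1,\dots,\xi_n)\otimes V$, because the coefficients of a vector are recovered by applying products of the $\frac{\partial}{\partial\xi_j}$ and then $\ev$. By dimension, $\widehat{\ev}$ identifies $\Gamma(\lambda,V)$ with the sum of the weight spaces of $H$ with weights in $\lambda+\Z^r$. This sum contains $\hat\pi(M)$. Finally, $\hat\pi$ is injective, since it is nonzero and $M$ is simple.
\end{proof}

\begin{theorem}\label{cuspidal}
Let $M$ be a simple Harish-Chandra $\g$ module. Suppose that $r=0$, or that $M$ is trivial, or that $M^\vee$ satisfies \eqref{star}. Then $M$ is a quotient of $\Gamma(\lambda,V)$ for some $\lambda\in\bC^m$ and some finite-dimensional simple $\gl(r,n)$ module $V$.
\end{theorem}

\begin{proof}
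By Lemma \ref{dual}, it is enough to embed $Y=M^\vee$ in such a tensor module. We check the hypothesis of Lemma \ref{frobenius} for $Y$. If $r=0$ or $Y$ is trivial, then $Y$ is finite-dimensional and $\fn_lY=0$ for large $l$, so the hypothesis holds.

In the remaining case, $Y$ has a nonzero proper $\fn_k$ submodule $N$ by Lemma \ref{reducible}, and $Y/N$ is finite-dimensional by Lemma \ref{cofinite}. Lemma \ref{ideal}, applied to the kernel of the action of $\fn_k$ on $Y/N$, gives $l\ge2$ with $\fn_lY\subseteq N\ne Y$. Also $\fn_lY\ne0$, because $xv$ is a weight component of $((1-t_1)^lx)v$ for all $x\in\g_\beta$ and all weight vectors $v$. So the $\fn_l$ submodule $\fn_lY$ has finite codimension, again by Lemma \ref{cofinite}.
\end{proof}

\section{Main result}

Until Theorem \ref{main}, we assume that $r\ge1$ and that $M$ is a nontrivial simple Harish-Chandra $\g$ module. Let $C(M)$ be the set of $\gamma\in\Z^r$ such that every $v\in M$ has the following property:
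\begin{equation}\label{nilpotent}
\text{for each }\beta\in\Z^r,\quad\g_{\beta+k\gamma}v=0\text{ for all large }k.
\end{equation}
Put $Q_k=[-k,k]^r\cap\Z^r$ and $Q=Q_3$.

\begin{lemma}\label{cone}
\begin{itemize}
\item[(1)] If $\g_{\gamma+Q}v=0$ for some nonzero $v\in M$, then $\gamma\in C(M)$.
\item[(2)] $C(M)$ is closed under addition and does not contain $0$.
\item[(3)] $C(M)\cap C(M^\vee)=\varnothing$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We claim that $\g_{k\gamma+Q_k}v=0$ for all $k\in\N$. This holds for $k=1$. An element of $(k+1)\gamma+Q_{k+1}$ has the form $\alpha+\beta$ with $\alpha\in k\gamma+Q_{k-1}$ and $\beta\in\gamma+Q_2$, so \eqref{generate} gives the induction step. Thus $v$ satisfies \eqref{nilpotent}. The vectors satisfying \eqref{nilpotent} form a submodule, since $\g_\alpha\g_\delta w\subseteq\g_\delta\g_\alpha w+\g_{\alpha+\delta}w$. This submodule is therefore $M$.

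(2) Closure under addition follows from \eqref{generate}, applied to the sum $(\beta+k\gamma)+k\gamma'$. If $0\in C(M)$, then $M$ is trivial.

(3) Suppose that $\gamma$ lies in both sets, and let $v\in M$ and $\varphi\in M^\vee$. For large $k$, every $x\in\g_{k\gamma}+\g_{k\gamma+e_1}$ annihilates both $v$ and $\varphi$. Then $\varphi([x,y]v)=0$ for all $y\in\g$. These brackets span $\g$ by \eqref{generate}. So $\varphi(\g v)=0$ for all $v$ and $\varphi$, and $M$ is trivial, a contradiction.
\end{proof}

\begin{lemma}\label{halfspace}
\begin{itemize}
\item[(1)] If $C(M)=\varnothing$, then $M^\vee$ satisfies \eqref{star}.
\item[(2)] If $C(M)\ne\varnothing$, then there is a nonzero linear form $\ell$ on $\R^r$ such that $M[\alpha]=0$ when $\ell(\alpha)$ is large, and $\dim M[\alpha]$ is bounded on each half-space $\ell(\alpha)\ge c$, $c\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{cone}(1), the action of $\g$ defines an injection
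\begin{equation}\label{inject}
M[\alpha]\hookrightarrow\Hom\big(\g_{\nu-\alpha+Q},\,M[\nu+Q]\big)\qquad\text{whenever }\nu-\alpha\notin C(M).
\end{equation}

(1) Take $\nu=0$ and transpose. This gives $M[\alpha]^*\subseteq\g\,M[Q]^*$ for all $\alpha$.

(2) The convex hull of $C(M)$ does not contain $0$. Indeed, a vanishing convex combination of lattice points can be chosen with rational coefficients, and clearing denominators would contradict Lemma \ref{cone}(2). By (F3), some linear form $\ell\ne0$ is nonnegative on $C(M)$. Now \eqref{inject} gives
\begin{equation}\label{bound}
\dim M[\alpha]\le\dim\g_Q\cdot\dim M[\nu+Q]\qquad\text{whenever }\ell(\alpha)>\ell(\nu).
\end{equation}
This proves boundedness on half-spaces. It remains to find one $\nu$ with $M[\nu+Q]=0$.

Let $\gamma\in C(M)$. As $M[Q+Q]$ is finite-dimensional, it is annihilated by $\g_{\nu+Q}$ for $\nu=k\gamma$ with $k$ large. By transposition, $\g_{\nu+Q}$ annihilates the subspace $M[\nu+Q]^*$ of $M^\vee$. But $\nu\notin C(M^\vee)$ by Lemma \ref{cone}(2) and (3). So Lemma \ref{cone}(1), applied to $M^\vee$, shows that $M[\nu+Q]=0$.
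\end{proof}

Nontrivial highest weight $W_{1,0}$ modules are known not to be cuspidal \cite{MP}. We need an estimate that does not depend on the highest weight.

\begin{lemma}\label{growth}
Let $L_j$, $j\in\Z$, be linear operators with $[L_i,L_j]=(j-i)L_{i+j}$. Let $v\ne0$ satisfy $L_jv=0$ for $j>0$ and $L_0v=hv$ with $h\ne0$. If $s\in\N$ and $k=2s+1$, then the vectors $v_j=L_{j-k}L_{-j}v$, $1\le j\le s$, span a space of dimension at least $s-3$.
\end{lemma}

\begin{proof}
By the PBW theorem, $L_iL_{k-i}v_j=a_{ij}v$ with $a_{ij}\in\bC$, for $1\le i,j\le s$. Let $i\le j$. Since $k-i>j$, we have $L_{k-i}L_{-j}v=0$, and so
\[
L_{k-i}v_j=(i+j-2k)L_{j-i}L_{-j}v=(i+j-2k)(i-2j+\delta_{ij}h)L_{-i}v.
\]
Also $L_iL_{-i}v=-2ihv$. Put $b_{ij}=2ih(2k-i-j)(i-2j)$ for all $i,j$. Then the matrix $(a_{ij}-b_{ij})$ is triangular, with nonzero diagonal entries $4i(k-i)h^2$. The matrix $(b_{ij})$ has rank at most $3$, because $b_{ij}$ is quadratic in $j$. Hence $(a_{ij})$ has rank at least $s-3$.
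\end{proof}

\begin{lemma}\label{rational}
Suppose that $C(M)\ne\varnothing$, and let $\ell$ be as in Lemma \ref{halfspace}(2). Then $M$ is not cuspidal, and the group $\ell(\Z^r)$ is cyclic.
\end{lemma}

\begin{proof}
By \eqref{far}, we may choose $\lambda$ to be a nonzero weight of $M$; this only translates the degrees. Take $\gamma\in\Z^r$ with $\ell(\gamma)>0$ and $0\notin\lambda+\Z\gamma$. The second condition excludes only finitely many $\gamma$. Let $q\ge0$ be the largest integer with $M[q\gamma]\ne0$. As $\gamma$ and $\lambda+q\gamma$ are nonzero, there is $d\in\Span\{d_1,\dots,d_m\}$ with $d(t^\gamma)=t^\gamma$ that acts on $M[q\gamma]$ by a nonzero scalar. Lemma \ref{growth}, applied to the operators $t^{j\gamma}d$, gives
\begin{equation}\label{large}
\dim M[(q-2s-1)\gamma]\ge s-3\qquad\text{for all }s\in\N.
\end{equation}
So $M$ is not cuspidal.

If $\ell(\Z^r)$ is not cyclic, it is dense in $\R$. For each $s$ we can then choose $\gamma$ as above with $(2s+1)\ell(\gamma)<1$. By \eqref{large}, $\dim M[\alpha]$ is unbounded on the half-space $\ell(\alpha)\ge-1$. This contradicts Lemma \ref{halfspace}(2).
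\end{proof}

We can now prove the classification theorem of \cite{XL}.

\begin{theorem}\label{main}
Let $m\in\N$ and $n\in\Z_+$, and let $M$ be a simple weight $W_{m,n}$ module with finite-dimensional weight spaces. Then one of the following holds.
\begin{itemize}
\item[(1)] $M$ is a simple quotient of $\Gamma(\lambda,V)$, for some $\lambda\in\bC^m$ and some finite-dimensional simple $\gl(m,n)$ module $V$.
\item[(2)] $M\cong L(G,e_m,X)^B$ is of highest weight type. Here $B\in{\rm GL}_m(\Z)$, and $X$ is a simple quotient of the $W_G$ module $\Gamma(\lambda,V)$, for some $\lambda\in\bC^m$ and some finite-dimensional simple $\gl(m-1,n)$ module $V$.
\end{itemize}
\end{theorem}

\begin{proof}
First take $\g=W$. If $M$ is trivial or $C(M)=\varnothing$, then (1) holds by Lemma \ref{halfspace}(1) and Theorem \ref{cuspidal}.

Otherwise let $\ell$ be as in Lemma \ref{halfspace}(2). By Lemma \ref{rational}, a positive multiple of $\ell$ maps $\Z^m$ onto $\Z$. After twisting $M$ by an element of ${\rm GL}_m(\Z)$, we may therefore assume that $\ell(\alpha)=\alpha_m$. Let $X$ be the sum of the nonzero spaces $M[\alpha]$ for which $\alpha_m$ is greatest. It is a $W_G$ module annihilated by $W_{G+\N e_m}$, and it is cuspidal by Lemma \ref{halfspace}(2). If $X'\subseteq X$ is a nonzero $W_G$ submodule, then $M=U(W_{G-\N e_m})X'$ by the PBW theorem, and so $X'=X$. Thus $X$ is simple and $M\cong L(G,e_m,X)$.

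Now take $\g=W_G$, so that $r=m-1$. If $r\ge1$ and $X$ is nontrivial, then $C(X)=\varnothing$ by Lemma \ref{rational}, and $X^\vee$ satisfies \eqref{star} by Lemma \ref{halfspace}(1). So Theorem \ref{cuspidal} applies to $X$ in every case, and (2) holds.
\end{proof}

\begin{remark}
The last paragraph of the proof applies to any simple cuspidal module over $W$ or $W_G$. It therefore also gives the two classifications of cuspidal modules in \cite[Theorems 3.11 and 4.4]{XL}. Conversely, all the modules listed in Theorem \ref{main} are known to have finite-dimensional weight spaces; see \cite{BZ} and \cite[Lemma 5.4]{XL}. That fact is not part of the theorem and was not used above.
\end{remark}

\end{document}
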